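\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Concentration of the diameter]{Concentration of the diameter of arbitrary inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diameter of a random graph on $n$ vertices whose edges appear independently with arbitrary probabilities. Assuming only that the graph is connected with high probability, we prove that its diameter lies within a factor $(\log n)^{3+o(1)}$ of a deterministic number. If the edge probabilities are bounded below by $p$, or by a connected block model of density $p$, and $np\to\infty$, then the diameter is concentrated on $O(1+\log n/np)$ consecutive values. Three values suffice when all probabilities are at least $(1+\eps)\log n/n$. The last two bounds are best possible.
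\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much can the diameter of a random graph with independent edges fluctuate? Concentration results for the diameter are usually obtained by computing it, which requires a model whose neighborhoods grow at a known rate. We prove concentration without knowing this rate. The graphs may therefore have hubs, bottlenecks, an underlying geometry, or deterministic parts.

Let $V=\{1,\dots,n\}$ and let $P=(p_{ij})_{i\ne j}$ be a symmetric array with entries in $[0,1]$. The \emph{inhomogeneous random graph} $G=G(P)$ on $V$ contains each edge $ij$ independently with probability $p_{ij}$. We write $d(u,v)$ for the graph distance and $\diam G$ for the largest finite distance. In asymptotic statements $P$ depends on $n$ in an arbitrary way, and \emph{with high probability} means with probability tending to $1$.

Our main result makes no structural assumption on $P$.

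\begin{theorem}\label{thm:universal}
There is an absolute constant $C$ such that the following holds for every $n\ge3$, every $P$, every integer $D\ge1$ and every $0<\eps\le1/2$. If
\begin{equation}\label{eq:hyp}
\Prob(G\text{ is connected and }\diam G\le D)\ge\eps,
\end{equation}
then
\[
\Prob\big(\diam G\le C\eps^{-2}D(\log n)^3\log\log n\big)\ge1-\eps .
\]
In particular, if $G$ is connected with high probability, then there are deterministic numbers $D_n$ such that with high probability
\[
D_n\le\diam G\le D_n(\log n)^{3+o(1)}.
\]
\end{theorem}

Thus the exponent $\log\diam G/\log n$ of a connected random graph with independent edges is always asymptotically deterministic. The hypothesis and the conclusion concern the same $P$, and no extra edges are sprinkled.

Independence of the edges is needed: a wheel whose hub is deleted with probability $1/2$ has diameter $2$ or about $n/2$. Also, the factor in the last display cannot be replaced by a constant. Indeed, add each chord to an $n$-cycle with probability $n^{-2}$. For every fixed $K$, both $\diam G=\lfloor n/2\rfloor$ and $\diam G\le n/K$ then have probability bounded away from zero. We do not know whether the first conclusion holds with a factor depending only on $\eps$.

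Once the edge probabilities have a lower bound, we can determine the exact order of the largest possible fluctuations. Call $P$ \emph{$(\alpha,p)$-irreducible} if there are a partition $V=V_1\cup\dots\cup V_q$ with all $|V_a|\ge\alpha n$, and a connected graph $\Gamma$ on $\{1,\dots,q\}$ with at least one edge (loops allowed), such that
\[
p_{ij}\ge p\qquad\text{whenever } i\in V_a,\ j\in V_b\text{ and }ab\in\Gamma .
\]
The case $q=1$ says that all entries are at least $p$. No upper bound is imposed.

\begin{theorem}\label{thm:window}
Fix $\alpha,\eps>0$ and suppose that $np\to\infty$.
\begin{enumerate}[(i)]
\item If $P$ is $(\alpha,p)$-irreducible, then there are deterministic integers $D_n$ such that with high probability
\[
D_n\le\diam G\le D_n+C_\alpha\Big(1+\frac{\log n}{np}\Big),
\]
where $C_\alpha$ depends only on $\alpha$.
\item If all $p_{ij}\ge(1+\eps)\log n/n$, then there are deterministic integers $D_n$ such that with high probability
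\[
D_n\le\diam G\le D_n+2 .
\]
\item Both bounds are tight. If $np=o(\log n)$, there is $P$ with all entries at least $p$ for which every interval of length $\log n/(200np)$ contains $\diam G$ with probability at most $1/2+o(1)$. If $p\le n^{-3/4}$, there is $P$ with all entries at least $p$ for which $\diam G$ takes each of three values with probability at least $1/4-o(1)$.
\end{enumerate}
\end{theorem}

For example, Theorem~\ref{thm:window} applies to the union of $G(n,p)$ with any deterministic graph, or with bond percolation on any graph. Both theorems apply to the kernel model $p_{ij}=\min\{1,\kappa(X_i,X_j)p\}$ conditionally on the vertex types $X_i$, and $\kappa$ need not be bounded or continuous. If $\kappa$ has a connected lower partition graph with at least one edge, in the sense of \cite{FM18}, then with high probability $P$ is $(\alpha,cp)$-irreducible for some constants $\alpha,c>0$. In both theorems $D_n$ is a quantile of the diameter, and we give no formula for it.

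\subsection{Background and history}
For $G(n,p)$, concentration of the diameter was studied by Bollob\'as \cite{Bol81} and by Chung and Lu \cite{CL01}, among others. Riordan and Wormald \cite{RW10} established two-point concentration for $np\to\infty$.

For kernel models, Bollob\'as, Janson and Riordan \cite{BJR07} found the first-order asymptotics of the diameter in the sparse case with finitely many types. The starting point of the present paper is the work of Fraiman and Mitsche \cite{FM18}. They treat bounded, almost everywhere continuous kernels in the connected regime, and locate the diameter in terms of $\lceil\log n/\log np\rceil$ and two constants of the kernel. Connectivity of kernel models is studied in \cite{DF14,HV23}, and a model with weights of infinite mean, including its diameter, in \cite{AAHM26}.

The results we know for the diameter of general models are bounds in terms of coarse parameters, rather than concentration statements. This is so for randomly perturbed graphs \cite{AHK22,BFKM04,KRS15}, for random subgraphs of highly connected graphs \cite{CCDGL24,CPT20}, and for the universal bounds of Addario-Berry and Crudele \cite{AC25} on graphs with given degrees. Closest in spirit to our work are two concentration theorems valid on all weighted graphs. Aldous \cite{Ald16} characterized when the passage time between two given vertices, with exponential edge lengths, obeys a law of large numbers. Hutchcroft \cite{Hut21} showed that the volume of the largest percolation cluster is always of the order of its median. Theorem~\ref{thm:universal} is an analogue of the latter for the diameter, and Lemma~\ref{lem:balls} below is Hutchcroft's argument applied to balls.

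That argument does not apply directly to the diameter. A graph of very large diameter has many disjoint balls, each of which certifies that the diameter exceeds $D$. But these certificates overlap, since an absent edge between two balls is needed by both. We pass to a directed graph, where the certificates become disjoint. We then transfer the conclusion back through a breadth-first search that has the same law in both graphs. This equivalence of directed and undirected percolation is classical; see McDiarmid \cite{McD81}.

\subsection{Structure of the paper}
Section~\ref{sec:frame} fixes notation and states the two tools that we need. Theorem~\ref{thm:universal} is proved in Section~\ref{sec:directed}. In Section~\ref{sec:typical} we study the proportion of pairs of vertices within a given distance. In Section~\ref{sec:diameter} we pass from most pairs to all pairs and prove Theorem~\ref{thm:window}.

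\section{Framework}\label{sec:frame}

For a vertex or a set of vertices $A$, let $B(A,r)=\{u:d(u,A)\le r\}$. For $W\subset V$, we write $d_W$ for the distance in the induced graph $G[W]$. A \emph{geodesic} is a shortest path.

Consider finitely many independent Bernoulli variables, not necessarily with the same mean. Events $A_1,\dots,A_j$ \emph{occur disjointly} if there are pairwise disjoint sets of variables such that the values of the variables in the $i$-th set force $A_i$. We use the BK inequality in the following form.

\begin{lemma}[van den Berg and Kesten \cite{BK85}]\label{lem:BK}
If $A_1,\dots,A_j$ are all increasing or all decreasing, then they occur disjointly with probability at most $\prod_i\Prob(A_i)$.
\end{lemma}

Let $\vec G$ be the directed graph on $V$ in which every ordered pair $(i,j)$, $i\ne j$, is an arc independently with probability $p_{ij}$. We write $\vec d(u,A)$ for the length of a shortest directed path from $u$ to $A$, and $\vec d_W$ for the same quantity in $\vec G[W]$. The \emph{out-ball} of radius $r$ about $u$ is $\{z:\vec d(u,z)\le r\}$.

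\begin{definition}
An \emph{exploration} of $G$ or $\vec G$ is a sequence of states $(U,Y)$, where $U$ is the set of undiscovered vertices and $Y\subset V\setminus U$ is the set of active ones. It starts from $(V,\emptyset)$ and uses two moves.
\begin{enumerate}[(a)]
\item \emph{Seeding} a set $T\subset U$ leads to $(U\setminus T,Y\cup T)$.
\item A \emph{step} leads to $(U\setminus Y',Y')$, where $Y'$ is the set of vertices of $U$ that send an edge, or an arc, to $Y$.
\end{enumerate}
Each move is chosen as a function of the previous states.
\end{definition}

From the state $(U,Y)$, seeding $T$ and taking $r$ steps discovers exactly those $u\in U$ whose distance to $Y\cup T$ inside $U\cup Y$ is at most $r$.

\begin{lemma}\label{lem:explore}
Condition on an exploration up to a state $(U,Y)$, and put $W=U\cup Y$. Then no edge or arc goes from $U$ to $V\setminus W$, while those from $U$ to $W$ are independent and have their original probabilities. An exploration has the same law in $G$ as in $\vec G$. Moreover, for any fixed $Z\subset W\subset V$, the vectors $(d_W(u,Z))_{u\in W}$ and $(\vec d_W(u,Z))_{u\in W}$ have the same law.
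\end{lemma}

\begin{proof}
A step inspects only pairs leading from an undiscovered vertex to an active one, and the latter is never active again. So the pairs from $U$ to $V\setminus W$ have been inspected and found absent, and the pairs from $U$ to $W$ have not been inspected. In both graphs, a further step therefore activates each $u\in U$ independently with probability $1-\prod_{y\in Y}(1-p_{uy})$. This gives the equality in law. For the last statement, restrict $P$ to $W$, seed $Z$ and take $n$ steps.
\end{proof}

\section{Directed and undirected distances}\label{sec:directed}

In this section we prove Theorem~\ref{thm:universal}. Assume \eqref{eq:hyp} and set
\[
k=\Big\lceil\frac1\eps\log\frac4\eps\Big\rceil,\qquad s=\lceil k\log_2(n+1)\rceil+1,\qquad m=3s,\qquad r=D\lceil\log_2m\rceil .
\]
Let $\cE$ be the event that $\vec G$ does not have $k+1$ pairwise disjoint out-balls of radius $D$.

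\begin{lemma}\label{lem:packing}
We have $\Prob(\cE^c)\le\eps/4$.
\end{lemma}

\begin{proof}
Let $A$ be the decreasing event that $\vec d(u,1)>D$ for some $u$. By Lemma~\ref{lem:explore} and \eqref{eq:hyp}, $\Prob(A)\le1-\eps$. Suppose that an out-ball of radius $D$ misses the vertex $1$. As long as the absent arcs with tail in this ball stay absent, the ball cannot grow. So these arcs force $A$. Disjoint balls give disjoint sets of arcs, and among $k+1$ disjoint balls at least $k$ miss the vertex $1$. By Lemma~\ref{lem:BK}, $\Prob(\cE^c)\le(1-\eps)^k\le\eps/4$.
\end{proof}

\begin{lemma}\label{lem:merge}
On $\cE$, for all $u_1,\dots,u_m\in V$ there is a set $Z$ of at most $k$ vertices such that $\vec d(u_i,Z)\le r$ for every $i$.
\end{lemma}

\begin{proof}
Let $S$ be a set of more than $k$ vertices. Repeatedly pair off two vertices of $S$ whose out-balls of radius $D$ meet, until at most $k$ vertices are unpaired. Replace each pair by a common vertex of its two out-balls. Every vertex of $S$ reaches the resulting set $S'$ within distance $D$, and $|S'|-k\le(|S|-k)/2$. Starting from $\{u_1,\dots,u_m\}$, at most $\lceil\log_2m\rceil$ repetitions leave at most $k$ vertices.
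\end{proof}

The set $Z$ is random, so Lemma~\ref{lem:explore} does not apply to it. Fixing $Z$ costs a factor $(n+1)^k$ in probability. The next lemma uses the BK inequality a second time, now in $G$, to spread this cost over $s$ disjoint paths.

\begin{lemma}\label{lem:seeds}
Let $U\neq\emptyset$ and $Y$ be fixed disjoint sets and let $W=U\cup Y$. Suppose that for all $u_1,\dots,u_m\in U$,
\begin{equation}\label{eq:centers}
\Prob\big(\exists Z\subset U:\ |Z|\le k\text{ and }\vec d_W(u_i,Y\cup Z)\le r\text{ for all }i\big)\ge\tfrac12 .
\end{equation}
Then there is a deterministic set $T\subset U$ with $|T|\le m$ such that
\[
a(T):=\frac1{|U|}\sum_{u\in U}\Prob\big(d_W(u,Y\cup T)\le2r\big)\ge\frac1{16}.
\]
\end{lemma}

\begin{proof}
Fix $u_1,\dots,u_m\in U$. There are at most $(n+1)^k\le2^{s-1}$ choices of $Z$ in \eqref{eq:centers}, so some fixed $Z$ works with probability at least $2^{-s}$. By Lemma~\ref{lem:explore}, with probability at least $2^{-s}$ we have, in the undirected graph,
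\begin{equation}\label{eq:undirected}
d_W(u_i,Y\cup Z)\le r\qquad\text{for all }i .
\end{equation}

Suppose that \eqref{eq:undirected} holds. Identify $Y$, if it is nonempty, to a single vertex, and take a breadth-first forest of $G[W]$ rooted at this vertex and at the vertices of $Z$. Truncated at height $r$, this forest has at most $k+1$ trees and contains every $u_i$. Any even number of marks on the vertices of a tree can be paired by edge-disjoint paths, possibly of length zero. Indeed, take a pairing of least total length; if two of its paths shared an edge, exchanging partners would shorten it. Discarding at most one index from each tree, we obtain at least $(m-k-1)/2\ge s$ disjoint pairs of indices, joined by edge-disjoint paths of length at most $2r$.

Form a set $I$ by taking one index from each of $s$ of these pairs, and put $T_I=\{u_j:j\notin I\}$. For $i\in I$, follow the path from $u_i$ to its partner, stopping if it reaches $Y$. These paths show that the increasing events
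\[
\{d_W(u_i,Y\cup T_I)\le2r\},\qquad i\in I,
\]
occur disjointly. A union bound over $I$ and Lemma~\ref{lem:BK} give
\[
2^{-s}\le\sum_{|I|=s}\ \prod_{i\in I}\Prob\big(d_W(u_i,Y\cup T_I)\le2r\big).
\]
Average this inequality over all $(u_1,\dots,u_m)\in U^m$. For fixed $I$ and fixed $(u_j)_{j\notin I}$, the product has average $a(T_I)^s$. Hence $2^{-s}\le2^{3s}\max_{|T|\le m}a(T)^s$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:universal}]
We explore in rounds. If a round begins at a state $(U,Y)$ with $U\ne\emptyset$, seed a set $T\subset U$ of size at most $m$ that maximizes $a(T)$, with ties broken by a fixed rule, and then take $2r$ steps. The set $T$ depends only on the state. Let $U_j$ be the undiscovered set after $j$ rounds, and let $\cF_j$ be the history up to that time.

First run the exploration in $\vec G$. Let $\tau$ be the first $j$ with $\Prob(\cE^c\mid\cF_j)>1/2$. By Doob's maximal inequality and Lemma~\ref{lem:packing},
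\[
\Prob(\tau<\infty)\le2\Prob(\cE^c)\le\eps/2 .
\]
Fix a history of $j$ rounds with $\tau>j$, ending at $(U,Y)$ with $U\ne\emptyset$. We check \eqref{eq:centers}. Let $u_1,\dots,u_m\in U$. On $\cE$, Lemma~\ref{lem:merge} gives directed paths of length at most $r$ from these vertices to a set $Z$ of size at most $k$. By Lemma~\ref{lem:explore}, a path can leave $U$ only by entering $Y$. Hence $\vec d_W(u_i,Y\cup(Z\cap U))\le r$ for all $i$. So the event in \eqref{eq:centers} has conditional probability at least $1/2$. This event depends only on the arcs from $U$ to $W$, so by Lemma~\ref{lem:explore} its conditional and unconditional probabilities agree. Thus \eqref{eq:centers} holds.

Lemmas~\ref{lem:seeds} and~\ref{lem:explore} now give
\[
\E\big(|U_{j+1}|\bigm|\cF_j\big)\le\tfrac{15}{16}|U_j|\qquad\text{on }\{\tau>j\}.
\]
By induction, $\E(|U_j|\mathbf 1_{\tau\ge j})\le ne^{-j/16}$. With $J=\lceil16\log(2n/\eps)\rceil$ we conclude that
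\[
\Prob(U_J\ne\emptyset)\le\Prob(\tau<\infty)+ne^{-J/16}\le\eps .
\]

By Lemma~\ref{lem:explore} the same bound holds for the exploration of $G$. If $U_J=\emptyset$, then $G$ is covered by balls of radius $2rJ$ about at most $mJ$ seeds. A geodesic has at most $4rJ+1$ vertices in each of these balls. Therefore
\[
\diam G\le mJ(4rJ+1).
\]
We may assume $\eps\ge1/n$, since otherwise the bound in the theorem exceeds $n$ when $C$ is large. Then $J=O(\log n)$ and $m\log m=O(\eps^{-2}\log n\log\log n)$, which proves the first statement.

For the second, take $\eps=1/\log\log n$ and let $D_n$ be the least $D$ satisfying \eqref{eq:hyp}. Then $\Prob(\diam G<D_n)\le\eps+\Prob(G\text{ is disconnected})\to0$, and the first statement gives the upper bound.
\end{proof}

\section{Distances between most pairs}\label{sec:typical}

We turn to Theorem~\ref{thm:window}. For integers $t,h\ge0$, which may depend on $n$, define
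\[
F_t=\frac1{n^2}\big|\{(u,v)\in V^2:d(u,v)\le t\}\big|\qquad\text{and}\qquad M_h=\frac1n\max_v|B(v,h)| .
\]
Note that $F_{2h}\ge M_h^2$. Our first two lemmas hold for every $P$. They show that either $F_t$ is concentrated, or with high probability some ball of radius less than $t/2$ is large. All asymptotic statements below also hold along subsequences.

For each ordered pair with $d(u,v)\le t$, choose a geodesic $\gamma_{uv}$ from $u$ to $v$, by any rule depending on $G$. Let $\Lambda$ be the maximum, over edges $e$, of the proportion of pairs in $V^2$ for which $\gamma_{uv}$ has length $2h+3$ and middle edge $e$. Thus $\Lambda=0$ if $t\le2h+2$.

\begin{lemma}\label{lem:variance}
If $t\le2h+3$, then $\Var F_t\le16\,\E M_h+\E\Lambda$.
\end{lemma}

\begin{proof}
Let $\gamma=x_0\cdots x_\ell$ be a path with $1\le\ell\le2h+3$. Put $j=\min\{h,\lfloor(\ell-1)/2\rfloor\}$ and call $x_j,x_{j+1},x_{\ell-j-1},x_{\ell-j}$ the \emph{central} vertices of $\gamma$. The \emph{depth} of the edge $x_ax_{a+1}$ is $\min\{a,\ell-1-a\}$.

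Suppose that two such paths $\gamma,\gamma'$ share an edge $e$. We claim that either an end of one is within distance $h$ of a central vertex of the other, or both have length $2h+3$ and middle edge $e$. By symmetry we may assume that $e=x_ax_{a+1}$ has depth $a$ in $\gamma$ and depth $a'\le a$ in $\gamma'$. An end of $\gamma'$ is within distance $a'$ of $x_a$ or $x_{a+1}$. If $a\le j$, this end is within distance $a'+j-a\le h$ of $x_j$ or $x_{j+1}$. If $a>j$, then $\ell=2h+3$, $a=h+1$, and both ends of $e$ are central. The first alternative then holds if $a'\le h$, and the second if $a'=h+1$. This proves the claim.

Now let $u,v,u',v'$ be independent uniform vertices. Then $\E F_t^2$ is the probability that $d(u,v)\le t$ and $d(u',v')\le t$. By Lemma~\ref{lem:BK}, applied conditionally on the four vertices, these events occur disjointly with probability at most $(\E F_t)^2$. If both occur but not disjointly, then $\gamma_{uv}$ and $\gamma_{u'v'}$ share an edge. Given $G$, the two pairs are independent, so by the claim this has probability at most $2\cdot2\cdot4M_h+\Lambda$.
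\end{proof}

\begin{lemma}\label{lem:balls}
If $\E M_h$ is bounded away from zero and $0<x=x_n\to0$, then $M_h>x$ with high probability.
\end{lemma}

\begin{proof}
We follow the argument of \cite{Hut21}. Fix $\beta>0$ with $\Prob(M_h\ge\beta)\ge\beta$, and put $b=\lceil xn\rceil$. If $M_h\ge\beta$, then $G$ contains a rooted tree of height at most $h$ with at least $\beta n$ vertices. Take a vertex $v$, as far from the root as possible, with at least $b$ edges below it. Each branch below $v$ has at most $b$ edges, so some union of these branches has between $b$ and $2b$ edges. Remove these branches, keeping $v$, and repeat.

This yields $j=\lfloor(\beta n-1)/(2b)\rfloor$ edge-disjoint rooted trees, each of height at most $h$ and with more than $xn$ vertices. By Lemma~\ref{lem:BK}, $\beta\le\Prob(M_h>x)^j$. Since $j\to\infty$, the lemma follows.
\end{proof}

From now on $P$ is $(\alpha,p)$-irreducible with $q\le1/\alpha$ parts, and $np\to\infty$. Write $G=G_0\cup H$, where $G_0$ and $H$ are independent graphs with independent edges, and $H$ has edge probability $p$ between parts adjacent in $\Gamma$ and $0$ elsewhere. Put $\eta=(np)^{-1/3}$. Let $\cH$ be the event that for every $ab\in\Gamma$, any two disjoint sets $A\subset V_a$ and $A'\subset V_b$ of size at least $\eta n$ are joined by an edge of $H$. Then $\Prob(\cH^c)\le4^ne^{-n/\eta}\to0$.

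For large $n$, on $\cH$ every $A\subset V$ satisfies
\begin{equation}\label{eq:expand}
|A|\ge q\eta n\quad\Longrightarrow\quad|B(A,q)|\ge(1-q\eta)n .
\end{equation}
Indeed, $A$ has at least $\eta n$ vertices in some $V_a$. If $ab\in\Gamma$, then $B(A,1)$ misses fewer than $\eta n$ vertices of $V_b$, and hence contains at least $\eta n$ of them. We can iterate this, and every part is the end of a walk from $a$ in $\Gamma$ of length between $1$ and $q$.

By \eqref{eq:expand}, no union of components has size in $[q\eta n,(1-q\eta)n)$. So on $\cH$ some component has at least $(1-q\eta)n$ vertices, and
\begin{equation}\label{eq:giant}
\diam G\le t\quad\Longrightarrow\quad F_t\ge(1-q\eta)^2 .
\end{equation}

\begin{lemma}\label{lem:most}
If $\E F_t$ is bounded away from zero, then $F_{t+2q}\to1$ in probability.
\end{lemma}

\begin{proof}
Since $F_0=1/n$, we may assume $t\ge1$. Put $h=\lfloor(t-1)/2\rfloor$. Passing to subsequences, we may assume that $\E M_h$ either tends to zero or is bounded away from zero. In the first case $\Var F_t\to0$ by Lemma~\ref{lem:variance}. In the second, $M_h>2\sqrt{q\eta}$ with high probability by Lemma~\ref{lem:balls}, and $F_t\ge M_h^2$. In both cases $F_t\ge4q\eta$ with high probability.

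Assume this inequality and $\cH$. The set $A=\{u:|B(u,t)|\ge q\eta n\}$ has at least $3q\eta n$ vertices. By \eqref{eq:expand}, each of them is within distance $t+q$ of all but $q\eta n$ vertices. So all but $2q\eta n$ vertices $v$ are within distance $t+q$ of at least half of $A$. Applying \eqref{eq:expand} to $B(v,t+q)$ for each such $v$ gives $F_{t+2q}\ge1-3q\eta$.
\end{proof}

To obtain the optimal constant in Theorem~\ref{thm:window}(ii), we must avoid the shift by $2q$.

\begin{lemma}\label{lem:profile}
If $q=1$, then $\Var F_t\to0$ for every sequence $t=t_n$.
\end{lemma}

\begin{proof}
For $t\le2$ use Lemma~\ref{lem:variance} with $h=0$. Otherwise choose $h$ with $t\in\{2h+2,2h+3\}$, and again pass to subsequences. If $\E M_h$ is bounded away from zero, then $M_h>\eta$ with high probability. By \eqref{eq:expand} we get $F_t\ge M_{h+1}^2\ge(1-\eta)^2$ with high probability, and we are done. So assume that $\E M_h\to0$. By Lemma~\ref{lem:variance} it remains to choose the geodesics so that $\E\Lambda\to0$ when $t=2h+3$. Put $\beta=(\eta+M_h)^{1/2}$, which tends to zero in probability. We show that $\Lambda\le8\beta$ can be achieved on $\cH$.

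Call a vertex $z$ \emph{heavy} if $|B(z,h+1)|\ge\beta n$. For heavy $z$, split the complement of $B(z,h+1)$ into at most $2/\beta$ groups of size at most $\beta n$. Take a maximal matching between each group and the ball. By $\cH$, fewer than $\eta n$ vertices of each group are unmatched. Thus all but $2\eta n/\beta\le2\beta n$ vertices $v$ outside the ball are assigned a neighbor $w_z(v)$ in the ball, and no vertex is assigned more than $2/\beta$ times.

For each $u$ within distance $h+1$ of a heavy vertex, fix one such vertex $z=z(u)$. If $d(u,v)=2h+3$, then $v\notin B(z,h+1)$. When $w_z(v)$ is defined, let $\gamma_{uv}$ follow geodesics from $u$ to $z$ and from $z$ to $w_z(v)$, and then the edge to $v$. This walk has length at most $2h+3$, so it is a geodesic. Choose all other geodesics arbitrarily.

Fix an edge $e$, and count the pairs $(u,v)$ for which $\gamma_{uv}$ has length $2h+3$ and middle edge $e$. If $z(u)$ is undefined, then $u$ is within distance $h+1$ of an end of $e$ that is not heavy. This accounts for at most $2\beta n^2$ pairs. At most $2\beta n^2$ pairs have $z=z(u)$ defined and $w_z(v)$ undefined. For the remaining pairs, $w_z(v)$ is within distance $h$ of an end of $e$. Given $u$, this leaves at most $2M_hn\cdot2/\beta\le4\beta n$ choices of $v$. Hence $\Lambda\le8\beta$.
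\end{proof}

\section{Bounding the diameter}\label{sec:diameter}

We now show that every vertex of a large component is close to many typical vertices. Let $k=k_n\ge1$ be an integer with $knp=O(\log n)$. For $S\subset V$, let $N(S)$ be the set of vertices outside $S$ with an $H$-neighbor in $S$.

For each $u$ whose component in $G$ has at least $k$ vertices, we define a connected set $S(u)=\{x_1,\dots,x_k\}$. Start with $x_1=u$, and suppose that $x_1,\dots,x_i$ have been chosen. If one of them has a $G_0$-neighbor not yet chosen, let $x_{i+1}$ be the smallest such vertex. Otherwise take the least $j$ such that $x_j$ has an $H$-neighbor not yet chosen, and let $x_{i+1}$ be the smallest such neighbor. In the second case we call the step \emph{free} and record the pair $x_jx_{i+1}$. The indices $j$ used at successive free steps are nondecreasing.

Given $G_0$, a \emph{candidate} at $u$ is a possible outcome of this procedure, together with its recorded pairs. These pairs lie inside its vertex set. Its \emph{weight} is $p$ raised to the number of recorded pairs, which bounds the probability that they all belong to $H$. After padding it to length $k$, there are at most $4^k$ choices for the nondecreasing sequence of indices. Given this sequence, a free step has at most $n$ outcomes and any other step has one. Hence
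\begin{equation}\label{eq:weight}
\text{the total weight of the candidates at $u$ is at most }(4np)^k=n^{o(1)} .
\end{equation}

\begin{lemma}\label{lem:neighbors}
Suppose that $np\le\log n$ and $k=\lceil100\log n/(\alpha np)\rceil$. With high probability, $|N(S(u))|\ge\log n$ for every $u$ for which $S(u)$ is defined.
\end{lemma}

\begin{proof}
For a fixed set $S$ of size $k$, the variable $|N(S)|$ is a sum of independent indicators. Since $kp\le1$, its mean is at least $kp(\alpha n-k)/2\ge33\log n$. By the Chernoff bound, it is less than $\log n$ with probability at most $n^{-4}$. It is independent of $G_0$ and of the edges inside $S$. The lemma follows by summing over $u$ and over candidates, using \eqref{eq:weight}.
\end{proof}

\begin{lemma}\label{lem:all}
Fix $c>0$ and suppose that $F_t\to1$ in probability. With high probability, any two vertices $u,v$ with $|N(S(u))|\ge c\log n$ and $|N(S(v))|\ge c\log n$ satisfy
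\[
d(u,v)\le t+q+2k-1 .
\]
\end{lemma}

\begin{proof}
Put $\ell=\lceil c\log n\rceil$. Choose $\zeta=\zeta_n\to0$ such that $\zeta\ge8q\eta$ and $F_t\ge1-\zeta/2$ with high probability. Let $S,S'$ be fixed disjoint sets of size $k$, and put $R=V\setminus(S\cup S')$. Call $(x,y)\in R^2$ \emph{far} if $d_R(x,y)>t$. Consider two events.
\begin{itemize}
\item $\cB_1(S,S')$: there are at most $\zeta n^2$ far pairs, and there are sets $A\subset N(S)\cap R$ and $A'\subset N(S')\cap R$ of size $\ell$ such that every pair in $A\times A'$ is far.
\item $\cB_2(S,S')$: the ball of radius $t+q$ about $S$ in $G[V\setminus S']$ misses at most $\zeta n$ vertices of $R$, and at least $\ell$ of the missed vertices lie in $N(S')$.
\end{itemize}

Condition on $G_0$ and on all edges of $H$ except those between $S\cup S'$ and $R$. This determines the far pairs. If there are at most $\zeta n^2$ of them, then there are at most $(\zeta n^2)^\ell/\ell!^2$ choices of $(A,A')$, because each choice gives $\ell!^2$ sequences of $\ell$ far pairs, and such a sequence determines the choice. So the conditional probability of $\cB_1(S,S')$ is at most
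\[
\frac{(\zeta n^2)^\ell(kp)^{2\ell}}{\ell!^2}\le\bigg(\zeta\Big(\frac{eknp}{\ell}\Big)^2\bigg)^{\ell}=n^{-\omega(1)} .
\]
Similarly, given $G_0$ and all edges of $H$ except those between $S'$ and $R$, the probability of $\cB_2(S,S')$ is at most $(\zeta nkp)^\ell/\ell!=n^{-\omega(1)}$. Both bounds hold whatever the edges inside $S$ and $S'$ are. We may therefore sum over $u,v$ and over pairs of candidates with disjoint vertex sets, using \eqref{eq:weight}. With high probability, neither event holds for any pair of disjoint sets $S=S(u)$ and $S'=S(v)$.

Assume this, together with $\cH$ and $F_t\ge1-\zeta/2$. Let $u,v$ be as in the statement, and put $S=S(u)$ and $S'=S(v)$. Since these sets are connected and have size $k$, it suffices to show that $d(S,S')\le t+q+1$. Suppose not. Then $S$ and $S'$ are disjoint, both $N(S)$ and $N(S')$ lie in $R$, and every pair in $N(S)\times N(S')$ is far. As $\cB_1(S,S')$ fails, there are more than $\zeta n^2$ far pairs.

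At least $\zeta n^2/2$ of these pairs are joined in $G$ by a path of length at most $t$, and any such path meets $S\cup S'$. Hence $|B(S\cup S',t)|\ge\zeta n/2$. By symmetry we may assume that $|B(S,t)|\ge\zeta n/4\ge q\eta n$. By \eqref{eq:expand}, the ball $B(S,t+q)$ misses at most $\zeta n$ vertices. Since $d(S,S')>t+q+1$, this ball avoids $S'\cup N(S')$. It is therefore the same in $G[V\setminus S']$ as in $G$, and $\cB_2(S,S')$ holds. This is a contradiction.
\end{proof}

The next two lemmas give the examples for part (iii).

\begin{lemma}\label{lem:wide}
Suppose that $np\to\infty$ and $np=o(\log n)$, and let $L=\lfloor\log n/(50np)\rfloor$. There is $P$ with all entries at least $p$ such that each of the events $\diam G=10L+1$ and $\diam G>10L+L/2$ has probability $1/2+o(1)$.
\end{lemma}

\begin{proof}
Note that $L\to\infty$ and $L=o(\log n)$. For $i=1,2$, take a vertex $s_i$ with $\lceil n^{1/6}\rceil$ pendant paths of length $5L$, which we call legs. Let $A_1,A_2$ be the disjoint vertex sets of these two trees, so $|A_i|=n^{1/6+o(1)}$. Arrange the set $R$ of remaining vertices in a rooted tree of height at most $L$ in which each vertex has at most $b=\lceil n^{1/L}\rceil$ children. Give probability $1$ to the edges of the three trees, $1/2$ to $s_1s_2$, and $p$ to all other pairs.

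With high probability no pair of probability $p$ inside $A_1\cup A_2$ is an edge, and $d(s_i,R)\le2$ for both $i$. Each leg, with $s_i$ excluded, independently sends no edge to $R$ with probability at least $(1-p)^{5Ln}\ge n^{-1/10-o(1)}$. So with high probability both $s_1$ and $s_2$ have such a leg. The tips of these two legs are at distance $10L+d(s_1,s_2)$. No pair in $A_1\cup A_2$ is farther apart, and a vertex of $R$ is within distance $7L+2$ of every vertex. Thus with high probability
\[
\diam G=10L+d(s_1,s_2).
\]

If $s_1s_2$ is present, then $d(s_1,s_2)=1$. If it is absent, then with high probability every path from $s_1$ to $s_2$ contains a path from $A_1$ to $A_2$ whose interior is nonempty and lies in $R$. The expected number of neighbors in $R$ of any vertex is at most $b+1+np\le2b\le4n^{1/L}$, since $b\ge e^{50np}$. So the expected number of such paths of length at most $L/2$ is at most
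\[
L\,|A_1|\,(4n^{1/L})^{L/2}\,p\,|A_2|=n^{-1/6+o(1)} .
\]
In this case $d(s_1,s_2)>L/2$ with high probability.
\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $np\to\infty$ and $p\le n^{-3/4}$. There is $P$ with all entries at least $p$ such that $\diam G$ equals $2$, $3$ and $4$ with probabilities tending to $1/4$, $1/2$ and $1/4$.
\end{lemma}

\begin{proof}
Fix distinct vertices $o,u,v,w$. Give probability $1/2$ to $ou$ and $ov$, probability $1$ to all other pairs containing $o$, and probability $p$ to the remaining pairs. With high probability $u$ and $v$ are within distance $2$ of $o$. The expected number of paths of length at most $3$ that join two given vertices and avoid $o$ is at most $p+np^2+n^2p^3\to0$. So with high probability there is no such path from $u$ to $v$, from $u$ to $w$, or from $v$ to $w$. The diameter is then $2$ plus the number of absent edges among $ou$ and $ov$.
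\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:window}]
For (i) we may decrease $p$ so that $np\le\log n$. Take $k$ as in Lemma~\ref{lem:neighbors}, and put $w=3q+2k$. For (ii) take $p=(1+\eps)\log n/n$, $q=k=1$ and $w=2$. We claim that in both cases, along any subsequence and for any integers $D=D(n)$,
\begin{equation}\label{eq:boost}
\liminf\Prob(\diam G\le D)>0\quad\Longrightarrow\quad\Prob(\diam G\le D+w)\to1 .
\end{equation}

In case (i), $\E F_D$ is bounded away from zero by \eqref{eq:giant}. So $F_{D+2q}\to1$ in probability by Lemma~\ref{lem:most}. By Lemmas~\ref{lem:neighbors} and~\ref{lem:all}, with high probability any two vertices in components of size at least $k$ are within distance $D+3q+2k$. Smaller components have diameter less than $k$.

In case (ii), \eqref{eq:giant} shows that $F_D\ge(1-\eta)^2$ with probability bounded away from zero. Since $\Var F_D\to0$ by Lemma~\ref{lem:profile}, we get $F_D\to1$ in probability. A degree in $H$ is binomial with mean $\mu=(1+\eps+o(1))\log n$, and for $0<x\le\mu$ it is at most $x$ with probability at most $e^{-\mu}(e\mu/x)^x$. This is $o(1/n)$ for $x=c\log n$ when $c=c(\eps)>0$ is small. So with high probability $|N(\{u\})|\ge c\log n$ for all $u$, and Lemma~\ref{lem:all} gives $\diam G\le D+2$. This proves \eqref{eq:boost}.

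It follows from \eqref{eq:boost} that
\[
\xi_n:=\max_D\min\big\{\Prob(\diam G\le D),\ \Prob(\diam G>D+w)\big\}\to0 .
\]
Let $D_n$ be the least integer with $\Prob(\diam G\le D_n)>\xi_n$. Then each of the events $\diam G<D_n$ and $\diam G>D_n+w$ has probability at most $\xi_n$. This proves (i) and (ii). Part (iii) follows from Lemmas~\ref{lem:wide} and~\ref{lem:three}.
\end{proof}

\end{document}
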